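# Dual towers and $E_{11}$

Claude

*Autonomous unpublished manuscript*

*Abstract.* We show that every positive level generator of $E_{11}$ belongs to an infinite tower obtained by adding blocks of nine antisymmetrised indices. The multiplicity never decreases along a tower, and it stays bounded only for the generators associated with the degrees of freedom of eleven dimensional supergravity. We find closed formulae, valid at all levels, for the multiplicities of all generators whose Young diagram has at most two boxes below the ninth row. For every unbounded tower we find the multiplicities up to an exponentially small relative error. The towers are also shown to exist in every very extended algebra $G^{+++}$ and in its $l_1$ representation.

&nbsp;

The proposal that $E_{11}$ is a symmetry of M theory [1] leads to an infinite number of fields. In eleven dimensions the generators at level $l>0$ are $GL(11)$ tensors with $3l$ indices, and the number of times that a given irreducible tensor occurs is called its outer multiplicity $\mu$. These numbers have been computed at low levels [2,3,4], but few statements about them are known to hold at all levels.

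One such statement is due to Riccioni and West [5]. Let us list the heights of the columns of a Young diagram in square brackets. They showed that the generators with no block of ten or eleven indices, which they called dual generators, can only be $[9^n,3]$, $[9^n,6]$, $[9^n,8,1]$ and $[9^{n+1}]$. The first three families have multiplicity one and the last is absent [2,3]. The corresponding fields give all the dual descriptions of the three form and the graviton. This result was extended to other very extended algebras in [6]. The dynamics of these fields was developed in [7], and their linearised actions were recently derived from $E_{11}$ exceptional field theory [8].

Much less is known about the remaining, non-dual, generators, although they include those responsible for the Romans theory and the gauged supergravities [4,9]. It was suggested in [5] that they too come in all dual formulations, meaning that one can always add a block of nine indices. A similar remark about $AE_n$ appears in a footnote of [10]. The evidence in [5] was that adding such a block preserves the necessary conditions for a representation to occur. These conditions are not sufficient, and the nine form whose commutators would add the block is not in the algebra. For the same reason the non-vanishing theorem for commutators of [11] does not settle the question. Root multiplicities are known to grow along imaginary root strings [12], but outer multiplicities are alternating sums of these. To our knowledge the suggestion has remained unproved.

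In this paper we prove it in a stronger form. Let $\lambda$ be a Young diagram with rows $\lambda_1\ge\dots\ge\lambda_{11}$, and let $\lambda+n\delta$ be the diagram with $n$ more columns of height nine. We will show that for every non-dual generator $\lambda$ that occurs in $E_{11}$,

$$
\mu(\lambda+n\delta)\ \ge\ \mu(\lambda)+p(n)-1,\qquad n\ge1, \tag{1}
$$

where $p(n)$ is the number of partitions of $n$. The generators fall into sectors labelled by $k=\lambda_{10}+\lambda_{11}$, and the dual generators are the sector $k=0$. We will solve the sectors $k=1$ and $k=2$ completely in equations (22), (23) and (26). For every $k\ge1$ we will find the multiplicities far along each tower in equation (32).

We use the decomposition with respect to the affine subalgebra, which goes back to [13,14]. Coset Virasoro algebras were applied to it in [14,15,16], and it is stressed in [16] that they act on tensor products but fail to act on the Kac-Moody algebra itself. Our main observation is that half of a suitably shifted Virasoro algebra does act, and that it respects the lowest weight conditions of the whole of $SL(11)$. For affine highest weight modules the use of Virasoro operators to move along the null root is familiar [17], and it was used in [8] to find particular sequences of tensors.

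We begin with the notation. The Dynkin diagram of $E_{11}$ is the line of nodes $1,\dots,10$, which gives $SL(11)$, with node 11 attached to node 8. Nodes $3,\dots,11$ give $E_9$ and nodes $4,\dots,11$ give $E_8$. We work over the complex numbers, with Chevalley generators $E_i,F_i$, root spaces $g_\alpha$ and invariant bilinear form $(\ ,\ )$. Standard facts on Kac-Moody algebras are taken from [18].

Let $x_i$ be the number of indices of a generator that take the value $12-i$. Its root $\alpha=\sum_i n_i\alpha_i$ has

$$
n_1=x_{11},\qquad k\equiv n_2=x_{10}+x_{11},\qquad l\equiv n_{11}=\tfrac13\sum_i x_i,\qquad \alpha^2=\sum_i x_i^2-l^2 . \tag{2}
$$

The lowest weight state of the tensor with diagram $\lambda$ has $x=\lambda$, and we identify the diagram with this root. The null root of $E_9$ is $\delta=(1^9,0,0)$, in agreement with the notation of equation (1). The outer multiplicity is

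$$
\mu(\alpha)=\dim H_\alpha,\qquad H_\alpha=\{X\in g_\alpha:\ [F_i,X]=0,\ i=1,\dots,10\}. \tag{3}
$$

Throughout the paper $\alpha$ has positive level.

Roots have connected support, so a root with $k=0$ belongs to $E_9$. The conditions for $i=1,2$ are then automatic, and multiplication by the loop parameter is an isomorphism from $H_\alpha$ to $H_{\alpha+\delta}$. Thus $\mu$ is constant along the towers of dual generators. We need a replacement for this map when $k\ge1$.

Deleting node 2 leaves $A_1\oplus E_9$. The generators with $n_2=-1$ form its representation $W=V\otimes\mathbb C^2$, where $V$ is the basic representation of $E_9$ and the highest weight state is $F_2$. Let $\mathcal F$ be the free Lie algebra on $W$, and let $\mathcal S\subset\Lambda^2W$ be the $A_1\oplus E_9$ module generated by

$$
S_1=[F_2,[F_1,F_2]],\qquad S_3=[F_2,[F_3,F_2]] . \tag{4}
$$

The subalgebra $g_-$ of all generators with $n_2<0$ is the quotient of $\mathcal F$ by the ideal generated by $\mathcal S$ [13,14,19]. Indeed, consider the semi-direct sum of this quotient with the negative root part of $A_1\oplus E_9$. It is generated by the $F_i$, it satisfies all their Serre relations, and it maps onto the negative root part of $E_{11}$. The latter is defined by those relations, so the two coincide.

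Let $T_m$ be the loop modes of $E_9$, so that $T^\beta_m$ has root $\beta+m\delta$ when $\beta$ is a root of $E_8$. The Sugawara operators $L_n$ on $V$ have central charge 8 and obey $[L_n,T_m]=-mT_{m+n}$. They do not commute with $F_3$, and so we shift them. Define $\xi$ in the Cartan subalgebra of $E_8$ by $\beta(\xi)=-l(\beta)/3$, where $l(\beta)$ is the level of $\beta$. It has $\xi^2=8/9$. The operators

$$
\mathcal L_n=L_n+\xi_n+\tfrac12\xi^2\,\delta_{n,0} \tag{5}
$$

obey the Virasoro algebra with the same central charge, and $\mathcal L_n^\dagger=\mathcal L_{-n}$ for the positive definite form on $V$. For $h$ in the Cartan subalgebra of $E_8$ we have

$$
[\mathcal L_n,T^\beta_m]=-\tfrac13\,l(\beta+m\delta)\,T^\beta_{m+n},\qquad 
[\mathcal L_n,h_m]=-m\,h_{m+n}+n\,(\xi,h)\,\delta_{m+n,0}\,\hat c , \tag{6}
$$

where $\hat c$ is the central element of $E_9$. Hence $\mathcal L_n$, acting on the first factor of $W$, commutes with $F_1$ and $F_3,\dots,F_{10}$.

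We let $\mathcal L_n$ act as a derivation on $\mathcal F$ and on the tensor powers of $W$. Equation (6) still holds there. On $W^{\otimes k}$ the central charge, and the value of $\mathcal L_0$ on a state of weight $-\alpha$, are

$$
c=8k,\qquad \mathcal L_0=\frac{4k}{9}+\frac l3 . \tag{7}
$$

We now take $n\ge1$. The operator $\mathcal L_n$ raises weights by $n\delta$. Since $F_2$ is a highest weight state, and both $n\delta$ and $n\delta-\alpha_3$ are positive roots of $E_9$, we have

$$
\mathcal L_nF_2=0,\qquad \mathcal L_n[F_1,F_2]=0,\qquad \mathcal L_n[F_3,F_2]=0 . \tag{8}
$$

Therefore $\mathcal L_nS_1=\mathcal L_nS_3=0$. The module $\mathcal S$ is spanned by products of loop modes and $A_1$ generators acting on $S_1$ and $S_3$. Moving $\mathcal L_n$ to the right with equation (6) shows that $\mathcal L_n\mathcal S\subset\mathcal S$. Thus $\mathcal L_n$ preserves the ideal, and so it defines a derivation of $g_-$.

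The operators we want are the transposes of these derivations. For $k\ge1$ we define $Z_n:g_\alpha\to g_{\alpha+n\delta}$ by

$$
(Z_nX,X')=(X,\mathcal L_nX'),\qquad X\in g_\alpha,\quad X'\in g_{-\alpha-n\delta}. \tag{9}
$$

We first show that $Z_n$ maps $H_\alpha$ into $H_{\alpha+n\delta}$. By invariance of the bilinear form, $H_\alpha$ consists of the elements of $g_\alpha$ that are orthogonal to

$$
K_\alpha=\sum_{i=1}^{10}\,[F_i,\,g_{-\alpha+\alpha_i}]\ \subset\ g_{-\alpha}. \tag{10}
$$

It is therefore enough to show that $\mathcal L_nK_{\alpha+n\delta}\subset K_\alpha$. Consider a term $[F_i,X']$ of $K_{\alpha+n\delta}$. If $i\ne2$, then $\mathcal L_n[F_i,X']=[F_i,\mathcal L_nX']$ because $\mathcal L_n$ commutes with $F_i$. If $i=2$ and $k\ge2$, then $X'$ lies in $g_-$, and the same equation follows from the derivation property and equation (8). If $i=2$ and $k=1$, then $X'$ is a loop mode of $E_9$. In this case equation (8) gives $\mathcal L_n[F_2,X']=[F_2,[\mathcal L_n,X']]$, and $[\mathcal L_n,X']$ is in $E_9$ by equation (6). In every case the result lies in $K_\alpha$.

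We next show that these operators never annihilate a generator. The multiple commutator maps $W^{\otimes k}$ onto the part of $g_-$ with $n_2=-k$, and it commutes with $\mathcal L_n$ for $n\ge1$. We identify each weight space of $W^{\otimes k}$ with its dual by the contravariant bilinear form, for which the transpose of $\mathcal L_n$ is $\mathcal L_{-n}$. The transpose of the multiple commutator is then an injective map

$$
\iota:\ \bigoplus_{n_2=k}g_\alpha\longrightarrow W^{\otimes k},\qquad \iota\,Z_n=\mathcal L_{-n}\,\iota . \tag{11}
$$

Hence the $Z_n$ define an action of the enveloping algebra $\mathcal U$ of $\mathcal L_{-1},\mathcal L_{-2},\dots$

Now $W^{\otimes k}$ is a unitary Virasoro module on which $\mathcal L_0$ is bounded below and has finite dimensional eigenspaces. It is therefore a direct sum of irreducible highest weight modules. By equation (7) these have $c>1$ and positive conformal weight, and the Kac determinant formula shows that such modules are Verma modules [20]. Verma modules are free over $\mathcal U$, and $\mathcal U$ has no zero divisors. It follows that a non-zero element of $\mathcal U$ cannot annihilate a non-zero element of $H_\alpha$.

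The part $\mathcal U_n$ of degree $n$ has dimension $p(n)$. We have found a linear map $\mathcal U_n\otimes H_\alpha\to H_{\alpha+n\delta}$ whose kernel contains no non-zero product $u\otimes X$. When $\mu(\alpha)\neq0$ these products form a projective variety of dimension $p(n)+\mu(\alpha)-2$. A linear subspace that misses this variety must have codimension at least $p(n)+\mu(\alpha)-1$, and this proves equation (1). The last step is a classical argument of Hopf, and an inequality of the same kind was used for root multiplicities in [12].

In particular, $\nu(\lambda)=\mu(\lambda)-\mu(\lambda-\delta)$ is never negative, where the second term is zero unless $\lambda-\delta$ is a non-empty Young diagram. Writing $R_\lambda$ for the irreducible tensor with diagram $\lambda$, the positive level part of $E_{11}$ is a sum of complete towers,

$$
\bigoplus_\lambda\ \nu(\lambda)\,\big(R_\lambda\oplus R_{\lambda+\delta}\oplus R_{\lambda+2\delta}\oplus\cdots\big). \tag{12}
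$$

For $k\ge1$ the lowest weight states of a tower are $X,Z_1X,Z_1^2X,\dots$ This justifies the proposal of [5] to regard all the generators as coefficients of polynomials in a variable $z^{a_1\dots a_9}$.

We now turn to the values of the multiplicities. Let $m(x)$ be the root multiplicity, which vanishes at positive level if some $x_i$ is negative. Let $\rho=(10,9,\dots,0)$, and let $\mathfrak S_r$ be the group that permutes the first $r$ entries. Weyl's character formula gives

$$
\mu(\lambda)=\sum_{w\in\mathfrak S_{11}}\epsilon(w)\,m(\lambda+\rho-w\rho). \tag{13}
$$

For any $\alpha$ we put $N=1-\alpha^2/2$. The value of $N$ for $\lambda+\rho-w\rho$ is smaller than that for $\lambda$ by $e_w=(\lambda+\rho)\cdot(\rho-w\rho)$, where the dot is the Euclidean product. Weyl's denominator formula reads

$$
\sum_{w\in\mathfrak S_r}\epsilon(w)\,q^{e_w}=P_r(q)\equiv\prod_{1\le i<j\le r}\big(1-q^{\lambda_i-\lambda_j+j-i}\big). \tag{14}
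$$

Thus the sum in equation (13) can be carried out over any such group on which $m$ depends only on $N$.

To find the root multiplicities we set $(a,b)=(x_{10},x_{11})$, so that $k=a+b$, and write

$$
\alpha=b\alpha_1+k\alpha_2+d\delta+y,\qquad N=1-k^2+ab+kd-\tfrac12y^2, \tag{15}
$$

with $y$ in the root lattice of $E_8$. The weight $-\alpha$ occurs in $W^{\otimes k}$ at depth $d$. Let $\varphi(q)=\prod_{j\ge1}(1-q^j)$, and let $[q^N]$ denote the coefficient of $q^N$. The root system of $E_9$ and the character of $V$ give

$$
m=[q^N]\ \varphi(q)^{-8}\qquad\text{for}\quad (a,b)=(0,0),\ (1,0),\ (0,1). \tag{16}
$$

Equation (16) also holds for $b=0$ and $a<0$. Such a vector is in the root lattice of the hyperbolic algebra $E_{10}$ but is not a root. It therefore has $\alpha^2>2$ by proposition 5.10 of [18], and both sides vanish.

For $k=2$ we use the coset construction, as in [14]. There are three integrable level two modules of $E_9$. We call them $U_1$, $U_{248}$ and $U_{3875}$ after their ground states, which have conformal weights $0$, $15/16$ and $3/2$. Their central charge is $31/2$. The coset algebra on $V\otimes V$ therefore has $c=1/2$, and its unitary modules are $M_0$, $M_{1/2}$ and $M_{1/16}$ [20].

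We also need the space $V$ with $T_m$ acting as $T_{2m}$, which is the winding construction of [17]. This is a level two module $V'$. Its Virasoro operators $\frac12L_{2n}+\frac12\delta_{n,0}$ have $c=16$, so its coset algebra also has $c=1/2$.

In both spaces the energy $E$ is a multiple of $1/2$. The only possible constituents are therefore $U_1\otimes M_0$, $U_1\otimes M_{1/2}$, $U_{248}\otimes M_{1/16}$, $U_{3875}\otimes M_0$ and $U_{3875}\otimes M_{1/2}$. They begin at $E=0,\frac12,1,\frac32,2$ respectively, so their multiplicities are fixed by counting states with $E\le2$.

The first graded dimensions of $V$ are $1,248,4124,34752$. Those of $U_1$ are $1,248,31124$, as its first null state is at depth three. Those of $U_{248}$ are $248$ and $248^2-27000=34504$. Those of $M_0$ are $1,0,1$, and those of $M_{1/2}$ and $M_{1/16}$ are $1,1$. The count gives

$$
\begin{aligned}
\mathrm{Sym}^2V&=U_1\otimes M_0\ \oplus\ U_{3875}\otimes M_{1/2},\qquad \Lambda^2V=U_{248}\otimes M_{1/16},\\
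V'&=U_1\otimes M_{1/2}\ \oplus\ U_{3875}\otimes M_0\ \oplus\ U_{248}\otimes M_{1/16}.
\end{aligned} \tag{17}
$$

The space $\Lambda^2W$ consists of an $A_1$ triplet of $\Lambda^2V$ and a singlet of $\mathrm{Sym}^2V$. In the triplet, $S_3$ generates the lowest copy of $U_{248}$. In the singlet, $S_1$ generates the lowest copy of $U_1$. We note that $\mathcal L_{-1}S_3$ has a component along the first excited state of $M_{1/16}$, and so it is not in $\mathcal S$. This is why $\mathcal L_{-1}$ does not act on $g_-$ and we had to proceed by transposition.

For a level two module let $\chi$ be the sum of $q^{2E-y^2/2}$ over its states of $E_8$ weight $-y$. Put $\eta=1$ if $y$ is twice a lattice vector, and $\eta=0$ otherwise. The character of $V$, and the trace of the operator that exchanges the factors of $V\otimes V$, give

$$
\chi[V']=\frac q{\varphi(q)^8},\qquad \chi[\mathrm{Sym}^2V]-\chi[\Lambda^2V]=\frac{\eta}{\varphi(q^4)^8}. \tag{18}
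$$

The sum of $q^{2E}$ is $\prod_{j\ge1}(1+q^{2j-1})$ for $M_0\oplus M_{1/2}$, and $q^{1/8}\prod_{j\ge1}(1+q^{2j})$ for $M_{1/16}$. We define

$$
\begin{aligned}
B(q)&=q^{-2}\Big(1-\prod_{j\ge1}(1+q^{2j})^{-1}\Big)=1+q^4-q^6+\cdots,\\
C(q)&=q^{-1}\Big(1-\prod_{j\ge1}(1+q^{2j-1})^{-1}\Big)=1-q+2q^2-2q^3+3q^4-\cdots.
\end{aligned} \tag{19}
$$

By equation (17), $\Lambda^2V$ is the part of $V'$ with integer $E$. Removing the lowest copy of $U_{248}$ from it leaves the integer $E$ part of $q^3B/\varphi(q)^8$.

Let $\Psi$ be the sum of the two series in equation (18). Its integer $E$ part is $\chi[\mathrm{Sym}^2V]$. Equation (17) also shows that $\Psi$ is the character of $(U_1\oplus U_{3875})\otimes(M_0\oplus M_{1/2})$. Since $U_{3875}$ has half-integer energies, $\chi[U_1]$ is the integer $E$ part of $\Psi\prod_{j\ge1}(1+q^{2j-1})^{-1}$. Removing the lowest copy of $U_1$ from $\mathrm{Sym}^2V$ thus leaves the integer $E$ part of $qC\Psi$.

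The weight $(a,b)=(2,0)$ occurs only in the triplet and has $2d-y^2/2=N+3$. The weight $(1,1)$ occurs in both the triplet and the singlet and has $2d-y^2/2=N+2$. We conclude that

$$
m=[q^N]\ \frac{B}{\varphi(q)^8}\qquad\text{for}\quad(a,b)=(2,0), \tag{20}
$$

$$
m=[q^N]\left(\frac{C+qB}{\varphi(q)^8}+\frac{\eta\,C}{q\,\varphi(q^4)^8}\right)\qquad\text{for}\quad(a,b)=(1,1). \tag{21}
$$

In the second case $d\delta+y=(x_1,\dots,x_8,x_9+2,0,0)$. The root lattice of $E_9$ consists of the integer nine-vectors whose sum is divisible by three. Hence $\eta=1$ exactly when $x_1,\dots,x_9$ all have the same parity.

Equation (20) is the $E_{10}$ formula of Kac, Moody and Wakimoto [14]. For $\alpha^2=-2$, equation (21) gives 46 if $\eta=0$ and 44 if $\eta=1$, which are the two values found by computer in [3]. For $\alpha^2=2$ and $\eta=1$ it gives zero, which accounts for the spurious real roots of [3] in this sector.

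We can now evaluate equation (13). If $\lambda_{11}=0$, only $w\in\mathfrak S_{10}$ contribute. These have $x_{10}\le\lambda_{10}$, with equality only for $w\in\mathfrak S_9$. Using equations (14), (16) and (20), and with $N$ now the value for $\lambda$ itself, we find

$$
\mu(\lambda)=[q^N]\ \frac{P_{10}}{\varphi(q)^8}\qquad\text{for}\quad\lambda_{10}\le1,\ \lambda_{11}=0, \tag{22}
$$

$$
\mu(\lambda)=[q^N]\ \frac{P_{10}+(B-1)P_9}{\varphi(q)^8}\qquad\text{for}\quad\lambda_{10}=2,\ \lambda_{11}=0. \tag{23}
$$

Equation (22) includes the dual generators. They have $N=0$ and so $\mu=1$, while $[9^{n+1}]$ has $N=1$ and $\mu=8-8=0$.

It remains to treat $\lambda_{10}=\lambda_{11}=1$. Put $r_i=\lambda_i+9-i$ and $Y=\sum_{i=1}^9q^{r_i}$. The terms of equation (13) that can contribute have $(a,b)=(1,1)$, or $(a,b)=(0,1)$, or $b=0$ with $a\le2$. The sum of $\epsilon(w)q^{e_w}$ over each class is a minor of the Vandermonde determinant in the variables $z_i=q^{-\lambda_i-\rho_i}$, up to a monomial. Lowering the smallest exponent in a Vandermonde determinant by one multiplies it by $\sum_iz_i^{-1}$. The sums are therefore

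$$
\begin{array}{c|c|c|c}
(a,b)=(1,1)&(a,b)=(0,1)&b=0,\ \text{all }a&(a,b)=(2,0)\\ \hline
P_9&-YP_9&-q(1+Y)P_{10}&-qP_9
\end{array} \tag{24}
$$

We also need the part $\widetilde P$ of the first sum that has $\eta=1$. Here $x_i=r_i-\pi_i$, where $\pi$ is a permutation of $(8,7,\dots,0)$. Thus $\widetilde P=0$ unless five of the $r_i$ have one parity and four have the other.

In that case let $\pi$ assign $8,6,4,2,0$ in order to the five, and $7,5,3,1$ in order to the four. The other allowed assignments permute these two sets separately. Applying the denominator formula to each set gives

$$
\widetilde P=\epsilon(\pi)\ q^{\sum_{i=1}^9r_i(9-i-\pi_i)}\prod_{\substack{i<j\le9\\ r_i-r_j\ \mathrm{even}}}\big(1-q^{2(r_i-r_j)}\big). \tag{25}
$$

We use equation (21) for the first class in equation (24), and equation (16) for the second and third. The fourth class lies inside the third, and it carries the correction $(B-1)/\varphi(q)^8$ required by equation (20). The function $B$ cancels, and we find

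$$
\mu(\lambda)=[q^N]\left(\frac{(C+q-Y)P_9-q(1+Y)P_{10}}{\varphi(q)^8}+\frac{C\,\widetilde P}{q\,\varphi(q^4)^8}\right)\qquad\text{for}\quad\lambda_{10}=\lambda_{11}=1. \tag{26}
$$

These formulae are easily evaluated by hand. For example, $[11,4]$ has $N=2$. The two terms of equation (26) contribute $2$ and $-1$, so that $\mu=1$. Some of the towers begin as follows, the first being that of the Romans generator:

$$
\begin{array}{l|l}
\lambda&\mu\ \text{ for }\ n=0,1,2,\dots\\ \hline
[10,9^n,1,1]&1,\ 1,\ 3,\ 5,\ 11,\dots\\
{[10,9^n,8]}&1,\ 3,\ 7,\dots\\
{[10,10,9^n,1]}&1,\ 8,\dots\\
{[11,9^n,1]}&1,\ 4,\ 17,\dots
\end{array} \tag{27}
$$

The first line shows that equality can hold in equation (1) for $n=1$.

We now consider the towers with arbitrary $k\ge1$. Put $A=4\pi^2/3$ and

$$
J(\sigma)=\oint\frac{du}{2\pi i}\Big(\frac u{2\pi}\Big)^4e^{A/u+\sigma u}
=\frac{2\pi}{(3\sigma)^{5/2}}\,I_5\Big(4\pi\sqrt{\sigma/3}\Big), \tag{28}
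$$

where the contour encircles the origin and $I_5$ is the modified Bessel function. Up to a power of $\sigma$ this grows as $e^{2\sqrt{A\sigma}}$. We call a quantity negligible if it is $O\big(e^{(2\sqrt A-\varepsilon)\sqrt\sigma}\big)$ for some $\varepsilon>0$. We will show that for fixed $a,b\ge0$ and $y$, as $d\to\infty$,

$$
m=\binom kb J(\sigma)+\text{negligible},\qquad \sigma=kd-\tfrac12y^2-\tfrac13k^2=N-1+\tfrac23k^2-ab . \tag{29}
$$

We first count the states of $V^{\otimes k}$ by the method of Hardy and Ramanujan, which was applied to affine modules in [21]. The $k$-tuples of $E_8$ lattice vectors with a fixed sum form a translate of $E_8\otimes A_{k-1}$. This lattice has rank $8(k-1)$ and its unit cell has volume $k^4$. Let $\Theta(Q)$ be the sum of $Q^{v^2/2}$ over this translate, where $v$ is the component orthogonal to the diagonal. With $Q=e^{-ku}$ and $u_0=\sqrt{A/\sigma}$, the number of states of depth $d$ and weight $-y$ is

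$$
k\int_{u_0-i\pi/k}^{u_0+i\pi/k}\frac{du}{2\pi i}\ e^{(kd-y^2/2)u}\ \frac{\Theta(Q)}{\varphi(Q)^{8k}} . \tag{30}
$$

For $|\mathrm{Im}\,u|\le u_0$ we have $\mathrm{Re}(1/u)\ge1/(2u_0)$. Poisson summation then replaces $\Theta$ by $k^{-4}(2\pi/ku)^{4k-4}$, and the modular transformation of $\varphi$ replaces $\varphi^{-8k}$ by $(ku/2\pi)^{4k}e^{A/u-k^2u/3}$. The relative errors are $O(e^{-\varepsilon/u_0})$, and the integrand becomes that of equation (28). We may close this segment along the other three sides of the square with corners $u_0(\pm1\pm i)$. On these sides $\mathrm{Re}(A/u+\sigma u)\le\frac32\sqrt{A\sigma}$, so they contribute a negligible amount.

On the rest of the contour in equation (30), $|\Theta|$ is bounded by a power of $1/u_0$, and $|1-Q|\ge(\sqrt2+o(1))ku_0$. We use this in the first term of the series below, and $|1-Q^j|\ge1-|Q|^j$ in the others, to obtain

$$
-\log|\varphi(Q)|\le\sum_{j\ge1}\frac{|Q|^j}{j\,|1-Q^j|}\le\frac1{ku_0}\Big(\frac{\pi^2}6-1+\frac1{\sqrt2}+o(1)\Big). \tag{31}
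$$

Hence this part is also negligible. The integral (30) therefore equals $kJ(\sigma)$, and the multiplicity in $W^{\otimes k}$ is $k\binom kbJ(\sigma)$, up to negligible terms.

To pass to $E_{11}$ we use a simple bound. Suppose that a series in $e^{-t}$ has non-negative coefficients and is at most $e^{(kA-\varepsilon)/t}$ for small $t$. Setting $t=ku_0$ shows that its coefficient at depth $d$ is negligible. The series that counts all states of $V$ by depth is $\zeta(t)=e^{(A+o(1))/t}$.

By Witt's formula, the character of the degree $k$ part of $\mathcal F$ is $1/k$ times that of $W^{\otimes k}$, plus one term for each divisor $j\ge2$ of $k$. The coefficients of such a term are bounded by those of a constant times $\zeta(jt)^{k/j}=e^{(kA/j^2+o(1))/t}$, and so they are negligible.

The degree $k$ part of the ideal is an image of $W^{\otimes(k-2)}\otimes\mathcal S$. The series for $M_0$ and $M_{1/16}$ both grow as $e^{(\pi^2/12+o(1))/t}$. By equation (17) the series for $\mathcal S$ is then at most $\zeta(t)^2e^{-(\pi^2/12+o(1))/t}$. Thus the ideal is negligible too, and equation (29) follows.

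We now apply equation (13) to $\lambda+n\delta$, where $\lambda$ is any fixed diagram with $3l$ boxes and $k\ge1$. Here $\sigma=kn+O(1)$. A permutation that moves rows 10 and 11 other than among themselves gives a smaller value of $x_{10}+x_{11}$, and so a negligible term. The exchange of rows 10 and 11 lowers $b$ by one and leaves $\sigma$ unchanged. A permutation $w\in\mathfrak S_9$ lowers $\sigma$ by $e_w$. Writing $P_9=\sum_jc_jq^j$, which does not depend on $n$, we obtain

$$
\mu(\lambda+n\delta)=f\sum_jc_j\,J(\sigma-j)+\text{negligible},\qquad f=\binom k{\lambda_{11}}-\binom k{\lambda_{11}-1}. \tag{32}
$$

The positive integer $f$ is the number of standard tableaux of shape $(\lambda_{10},\lambda_{11})$.

The sum in equation (32) is the integral (28) with $P_9(e^{-u})$ inserted. By Weyl's dimension formula, $P_9(e^{-u})=1!\,2!\cdots8!\ \Delta_\lambda\,u^{36}(1+O(u))$. Here $\Delta_\lambda$ is the dimension of the $SL(9)$ representation given by the first nine rows. Evaluating at the saddle point $u_0$ we find, as $n\to\infty$,

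$$
\mu(\lambda+n\delta)\ \sim\ \sqrt{\tfrac32}\ (2\pi)^{36}\ 1!\,2!\cdots8!\ \ f\,\Delta_\lambda\ (3kn)^{-83/4}\ e^{4\pi\sqrt{kn/3}} . \tag{33}
$$

The cancellations in the sum thus cost only a power of $n$, and the relative error in equation (32) is $O(e^{-\varepsilon\sqrt n})$.

The IIB theory can be treated in the same way. One deletes node 9, and a generator at level $l$ has a diagram with $2l$ boxes in at most ten rows, together with an $SL(2)$ Dynkin index $s$. Now $\delta$ adds a block of eight indices, $(a,b)$ are the last two entries, and $\alpha^2=\sum_i\lambda_i^2+\frac12(s^2-l^2)$. The root multiplicities (16), (20) and (29) depend only on $n_1$, $n_2$ and $N$, and so they are unchanged. The sum in equation (13) runs over the Weyl group of $SL(10)\times SL(2)$. Hence equations (22), (23) and (32) hold after the replacements

$$
(\lambda_{10},\lambda_{11})\to(\lambda_9,\lambda_{10}),\qquad P_{10}\to(1-q^{s+1})P_9,\qquad P_9\to(1-q^{s+1})P_8 . \tag{34}
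$$

For example, the doublet $[9,1]$ occurs once and the singlet $[9,3]$ is absent.

The existence of the towers extends to every very extended algebra $G^{+++}$ with $G$ simple, whether simply laced or not. Let $1$, $2$ and $3$ be the very extended, over extended and affine nodes. Delete any set of nodes of the affine algebra $G^+$ such that the rest of the diagram is of finite type. Let $l$ be the sum of the coefficients of the deleted simple roots. Adding $\delta$ raises the Dynkin index of node 2 by one and changes no other. When the gravity line gives $SL(D)$, it therefore adds a block of $D-2$ indices and leaves the internal representation unchanged.

We take $V$ to be the basic representation of $G^+$ and define $\xi$ by $\beta(\xi)=-l(\beta)/l(\delta)$. The factor $\frac13$ in equation (6) becomes $1/l(\delta)$, so $\mathcal L_n$ commutes with $F_i$ for all undeleted nodes $i\ne2$. Equation (7) becomes

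$$
c=\frac{k\dim G}{h^\vee+1},\qquad \mathcal L_0=\tfrac12k\,\xi^2+\frac{l}{l(\delta)}, \tag{35}
$$

where $h^\vee$ is the dual Coxeter number. Equations (4) and (8)–(11) hold as before, with $i$ running over the undeleted nodes, and so does the argument for $k=0$.

At positive level $\mathcal L_0>0$, and unitarity gives $\|\mathcal L_{-1}v\|^2\ge2\langle v,\mathcal L_0v\rangle>0$ for $v\neq0$. Thus $Z_1$ is injective, and $\mu(\alpha+\delta)\ge\mu(\alpha)$ in every such decomposition. If node 3 is not deleted, that is if $D\ge4$, the highest root of $G$ takes the value $-1$ on $\xi$. Then $\mathcal L_0>0$ on all of $W^{\otimes k}$. Moreover $c>1$ unless $G=A_1$ and $k=1$. Apart from this one case, the proof of equation (1) therefore applies for all $G^{+++}$ with $D\ge4$ and $k\geq1$. This includes the IIA and IIB theories.

The $l_1$ representation, which contains the brane charges, is found by attaching a node 0 to node 1 and keeping the roots with $n_0=1$ [22]. This only changes $W$ to $V\otimes\mathbb C^3$. The operators $\mathcal L_n$ commute with $F_0$ and preserve $n_0$, and so the same two inequalities hold for the charges at positive level.

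To sum up, the towers found in [5] for the on-shell degrees of freedom are a feature of the whole algebra. Every positive level generator of $E_{11}$, and of any $G^{+++}$, is accompanied by all its higher duals. In eleven dimensions the dual generators are exactly those whose towers have bounded multiplicity. The multiplicities are now known in closed form whenever the blocks with more than nine indices consist of one block of ten, two blocks of ten, or one block of eleven. In every sector with $k\ge1$ the rate of growth depends only on $k$, and the shape of the diagram enters the leading term only through $f\Delta_\lambda$.

We have not found closed formulae for $k\ge3$, where equation (32) is only asymptotic. Our results also concern the field content and not the dynamics. For the dual generators, successive fields in a tower are related by duality equations [7,8]. It would be interesting to know whether the operator $Z_1$ singles out similar relations for the non-dual fields, starting with the tower above the Romans field.

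**References**

[1] P. West, *$E_{11}$ and M theory*, Class. Quant. Grav. **18** (2001) 4443, hep-th/0104081.

[2] T. Damour, M. Henneaux and H. Nicolai, *$E_{10}$ and a "small tension expansion" of M theory*, Phys. Rev. Lett. **89** (2002) 221601, hep-th/0207267.

[3] H. Nicolai and T. Fischbacher, *Low level representations for $E_{10}$ and $E_{11}$*, hep-th/0301017.

[4] A. Kleinschmidt, I. Schnakenburg and P. West, *Very-extended Kac-Moody algebras and their interpretation at low levels*, hep-th/0309198.

[5] F. Riccioni and P. West, *Dual fields and $E_{11}$*, hep-th/0612001.

[6] F. Riccioni, D. Steele and P. West, *Duality symmetries and $G^{+++}$ theories*, arXiv:0706.3659.

[7] N. Boulanger, P. Sundell and P. West, *Gauge fields and infinite chains of dualities*, arXiv:1502.07909; N. Boulanger, P. P. Cook, J. A. O'Connor and P. West, *Unfolding $E_{11}$*, arXiv:2410.21206.

[8] G. Bossard, N. Boulanger and J. O'Connor, *Higher dualities in $E_{11}$ exceptional field theory*, arXiv:2602.22491.

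[9] F. Riccioni and P. West, *The $E_{11}$ origin of all maximal supergravities*, arXiv:0705.0752; E. Bergshoeff, I. De Baetselier and T. Nutma, *$E_{11}$ and the embedding tensor*, arXiv:0705.1304.

[10] A. Kleinschmidt and H. Nicolai, *Gradient representations and affine structures in $AE_n$*, hep-th/0506238.

[11] T. Marquis, *On the structure of Kac-Moody algebras*, arXiv:1810.05562.

[12] L. Carbone, T. Coelho, S. H. Murray, F. Thurman and S. Zhu, *Growth of root multiplicities along imaginary root strings in Kac-Moody algebras*, arXiv:2403.01687.

[13] A. J. Feingold and I. B. Frenkel, *A hyperbolic Kac-Moody algebra and the theory of Siegel modular forms of genus 2*, Math. Ann. **263** (1983) 87.

[14] V. G. Kac, R. V. Moody and M. Wakimoto, *On $E_{10}$*, in *Differential Geometrical Methods in Theoretical Physics* (Como, 1987), Kluwer, 1988.

[15] M. Bauer and D. Bernard, *On root multiplicities of some hyperbolic Kac-Moody algebras*, hep-th/9612210.

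[16] S. Capolongo, A. Kleinschmidt, H. Malcha and H. Nicolai, *A string-like realization of hyperbolic Kac-Moody algebras*, arXiv:2411.18754; A. Kleinschmidt, H. Malcha and H. Nicolai, *From tensor algebras to hyperbolic Kac-Moody algebras*, arXiv:2508.03815.

[17] V. G. Kac and M. Wakimoto, *Modular and conformal invariance constraints in representation theory of affine algebras*, Adv. Math. **70** (1988) 156; *Branching functions for winding subalgebras and tensor products*, Acta Appl. Math. **21** (1990) 3.

[18] V. G. Kac, *Infinite Dimensional Lie Algebras*, third edition, Cambridge University Press, 1990.

[19] A. Kleinschmidt, *$E_{11}$ as $E_{10}$ representation at low levels*, hep-th/0304246.

[20] V. G. Kac and A. K. Raina, *Bombay Lectures on Highest Weight Representations of Infinite Dimensional Lie Algebras*, World Scientific, 1987.

[21] V. G. Kac and D. H. Peterson, *Infinite-dimensional Lie algebras, theta functions and modular forms*, Adv. Math. **53** (1984) 125.

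[22] A. Kleinschmidt and P. West, *Representations of $G^{+++}$ and the role of space-time*, JHEP **0402** (2004) 033, hep-th/0312247.
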